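\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\Cbar}{\overline{\mathcal C}}
\newcommand{\Fbar}{\overline F}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\geom}{{\operatorname{geom}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
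\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Maximal Galois action on iterated preimages]{Polynomials over function fields with maximal Galois action on their iterated preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The roots of the iterates of a polynomial form a tree, and the Galois action on this tree is called an arboreal representation. Odoni and Juul showed that it is surjective for the generic polynomial. Over a global field one expects the same for almost all polynomials, but Hilbert's irreducibility theorem controls only finitely many levels of the tree. We prove the expected statement over every global function field and in every degree prime to the characteristic: the monic integral polynomials with surjective arboreal representation have density $1$ when ordered by height. The main step is to show that the critical orbits satisfy no algebraic differential equation of bounded complexity.
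\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ whose field of constants is $\FF_q$. Fix a place $\infty$ of $K$, and let $A$ be the ring of functions that are regular away from $\infty$. The basic example is $A=\FF_q[t]$. We write $|\cdot|$ for the absolute value at $\infty$, normalized so that $|a|=\#(A/aA)$ for non-zero $a\in A$. The absolute Galois group of a field $L$ is denoted by $G_L$.

\subsection{Arboreal Galois representations}
Let $f\in K[x]$ have degree $d\geq 2$, and let $f^n$ be its $n$-th iterate. Suppose that all the $f^n$ are separable. Take the disjoint union over $n\geq 0$ of the sets of roots of $f^n$, and join each root $\alpha$ of $f^{n+1}$ to the root $f(\alpha)$ of $f^n$. The result is a complete $d$-ary rooted tree $T$. The Galois action preserves the edges, so it gives a continuous homomorphism
\[
\rho_f\colon G_K\to \Aut(T),
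\]
the \defi{arboreal representation} of $f$. A survey of the subject can be found in \cite{Jon13}.

Let $T_n$ be the part of $T$ up to level $n$. The group $\Aut(T_n)$ is the $n$-fold iterated wreath product of the symmetric group $S_d$. The image of $G_K$ in $\Aut(T_n)$ is the Galois group $G_n(f)$ of $f^n$ over $K$. The image of $G_{K\FFbar_q}$ is a normal subgroup $G_n^\geom(f)$ with cyclic quotient.

\subsection{The generic polynomial}
The following theorem is due to Odoni \cite{Odo85} in characteristic $0$, and to Juul \cite[Theorem~1.1]{Juu19}, who built on unpublished work of Odoni, in general.

\begin{thm}[Odoni, Juul]\label{T:generic}
Let $k$ be a field and let $d\geq 2$, with $d\geq 3$ if $k$ has characteristic $2$. Let $a_1,\dots,a_d$ be indeterminates. Then for every $n$, the $n$-th iterate of $x^d+a_1x^{d-1}+\dots+a_d$ has Galois group $\Aut(T_n)$ over $k(a_1,\dots,a_d)$.
\end{thm}

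By Hilbert's irreducibility theorem, for each \emph{fixed} $n$ most polynomials $f$ have $G_n(f)=\Aut(T_n)$. This does not produce even one surjective $\rho_f$. The signs of the action on the successive levels give a surjection $\Aut(T)\to\prod_{n\geq1}\{\pm1\}$, so surjectivity cannot be detected at any finite level. The problem considered here is whether Hilbert's theorem nevertheless holds for all $n$ at once.

\subsection{A density theorem}
For a positive integer $H$, define
\[
\calP(H):=\big\{x^d+a_1x^{d-1}+\dots+a_d \,:\, a_i\in A,\ |a_i|\leq q^{iH}\big\}.
\]
These are the monic polynomials of degree $d$ over $A$ whose roots have absolute value at most $q^H$. We say that a property holds for \defi{almost all} $f$ if the proportion of $f\in\calP(H)$ that have it tends to $1$ as $H\to\infty$.

\begin{thm}\label{T:main}
Let $d\geq 2$ be an integer that is not divisible by $p$. For almost all monic $f\in A[x]$ of degree $d$, the iterates of $f$ are separable and the representation
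\[
\rho_f\colon G_K\to\Aut(T)
\]
is surjective. The same is true of the restriction of $\rho_f$ to $G_{K\FFbar_q}$.
\end{thm}

Odoni's motivation was the study of prime divisors of recursive sequences, for which we obtain the following.

\begin{cor}\label{C:orbits}
Let $d$ be as in Theorem~\ref{T:main}. Almost all monic $f\in A[x]$ of degree $d$ have the following two properties. Every iterate of $f$ is irreducible over $K\FFbar_q$. For every $b\in A$, the primes of $A$ that divide some non-zero term of the sequence $f^n(b)$ have Dirichlet density $0$.
\end{cor}

There is no condition on $q$, and the characteristic may be small compared with $d$. In particular $p=2$ is allowed. Some condition on $d$ is needed, since the generic Galois group is smaller when $d=p=2$ \cite{Juu19}. We do not treat the other cases with $p\mid d$, because we use the B\"ottcher coordinate of $f$. Our proof gives no rate of convergence, and it does not apply to number fields.

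\subsection{Earlier work}
Odoni conjectured that in each degree at least one polynomial with surjective $\rho_f$ exists over every Hilbertian field of characteristic $0$. Over $\QQ$ this was proved by Looper \cite{Loo19} in prime degree, and it is now known over all number fields through the work of Benedetto and Juul, Kadets, and Specter \cite{BJ19,Kad20,Spe18}. These proofs use special families of polynomials. For general Hilbertian fields the conjecture is false \cite{DK22}, so Theorem~\ref{T:main} has to use the arithmetic of $K$.

Less is known about how often $\rho_f$ is surjective. Stoll proved surjectivity for $x^2+a$ for a positive proportion of the integers $a$ \cite{Sto92}; see \cite{Sto26} for recent extensions. Ferraguti \cite{Fer18} has a density $1$ theorem for compositions $f_1\circ\dots\circ f_n$ of independently chosen polynomials. The result closest to ours is due to Hindes and Jones \cite{HJ20}. They show that almost all of the quadratic polynomials $(x-\gamma)^2+c$, with $\gamma,c\in\ZZ[t]$ of bounded degree, have surjective representation over $\QQ(t)$. In positive characteristic, they give a family of trinomials of prime degree for which the image has finite index. We know of no earlier unconditional proof, for any global field and any $d\geq 2$, that $\rho_f$ is surjective for almost all polynomials of degree $d$.

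\subsection{Elliptic curves}
The model for Theorem~\ref{T:main} is the representation $\rho_E$ into $\GL_2(\widehat\ZZ)$ attached to an elliptic curve $E$ over a number field. Serre \cite{Ser72} proved that its image is open if $E$ has no complex multiplication. Following work of Duke \cite{Duk97}, it was shown in \cite{Jon10,Zyw10} that the image is as large as possible for almost all $E$. In those proofs a sieve handles the small levels, and a separate argument, uniform in $E$, handles the large ones. Our proof divides in the same way.

\subsection{Overview}
In \S\ref{S:primes}, we use reduction modulo primes to treat each fixed level, and to show that the stabilizer of a vertex acts doubly transitively on its children. After that it suffices to find a transposition in $G^\geom_n(f)$ for all large $n$, uniformly in $f$. In \S\ref{S:generic}, we set up a language for such uniform statements.

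As in \cite{Loo19,HJ20}, the transposition comes from inertia. We need a place at which $f^n(c)$ has a simple zero for one critical point $c$, and at which no other term of a critical orbit up to time $n$ vanishes. The difficulty is to bound the number of common zeros of two different critical orbits. Over number fields, bounds of this type have been deduced from Vojta's conjecture; cf.~\cite{BT19}. In \S\ref{S:transposition}, we obtain them from auxiliary differential polynomials.

That method works only if the auxiliary polynomials do not vanish on the critical orbits, and \S\ref{S:jets} and \S\ref{S:Bottcher} are devoted to this point. In \S\ref{S:jets}, we show that $f$ preserves no differential equation. In \S\ref{S:Bottcher}, we use the uniformization of $f$ at the place $\infty$ to exclude an equation that holds at just one large time $n$.

The theorem is proved in \S\ref{S:proof}. Two facts about the groups $\Aut(T_n)$ are recorded in Appendix~\ref{S:group}.

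\subsection*{Notation}
The integer $d\geq2$ is fixed and prime to $p$. Logarithms are taken to the base $q$. Let $\Omega$ be an algebraic closure of the completion $K_\infty$, and let $\overline K$ be the algebraic closure of $K$ in $\Omega$. For a non-zero prime $\p$ of $A$, we put $\FF_\p=A/\p$ and $N(\p)=\#\FF_\p$.

Let $L$ be a finite extension of $K$. A place $w$ of $L$ is \defi{finite} if it does not lie over $\infty$. We normalize degrees by $\deg w=[\FF_w:\FF_q]/[L:K]$, where $\FF_w$ is the residue field. The \defi{height} $h(z)$ of $z\in L^\times$ is the degree of its divisor of poles, which equals the degree of its divisor of zeros. If $z$ is integral over $A$, then $h(z)$ is the average of $\max(\log|z'|,0)$ over the conjugates $z'\in\Omega$ of $z$.

\section{Reduction modulo primes}\label{S:primes}

\begin{lemma}\label{L:sieve}
For each prime $\p$, let $X_\p$ be a set of monic polynomials of degree $d$ over $\FF_\p$. If $\sum_\p \#X_\p/N(\p)^d$ diverges, then almost all $f$ satisfy $f\bmod\p\in X_\p$ for some $\p$.
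\end{lemma}
\begin{proof}
Let $S$ be a finite set of primes. By Riemann--Roch, $\calP(H)$ is equidistributed modulo $\prod_{\p\in S}\p$ once $H$ is large. The proportion of $f$ that miss $X_\p$ for all $\p\in S$ is then $\prod_{\p\in S}(1-\#X_\p/N(\p)^d)$, and this can be made arbitrarily small.
\end{proof}

\begin{prop}\label{P:fixed level}
Fix $n\geq 1$. For almost all $f$, the polynomial $f^n$ is separable and $G_n^\geom(f)=\Aut(T_n)$.
\end{prop}
\begin{proof}
Let $C$ be a conjugacy class of $\Aut(T_n)$. Apply Theorem~\ref{T:generic} over $\FFbar_q$, together with the Chebotarev theorem for varieties over finite fields. When $N(\p)$ is large, a proportion bounded away from $0$ of the monic polynomials of degree $d$ over $\FF_\p$ have separable $n$-th iterate with Frobenius class $C$. Now use Lemma~\ref{L:sieve} with the primes of even degree, which split in $K\FF_{q^2}$. For almost all $f$, the image of $G_{K\FF_{q^2}}$ meets every conjugacy class of $\Aut(T_n)$, so it is the whole group. By Lemma~\ref{L:cyclic}, the constant field of the splitting field of $f^n$ is then contained in $\FF_{q^2}$. Hence this image equals $G_n^\geom(f)$.
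\end{proof}

\begin{prop}\label{P:doubly}
Assume that $d\geq 3$. Almost all $f$ have the following property. If $n\geq 2$, if $f^n$ is separable and $f^{n-1}$ is irreducible over $K$, and if $\alpha$ is a root of $f^{n-1}$, then the Galois group of $f(x)-\alpha$ over $K(\alpha)$ is doubly transitive.
\end{prop}
\begin{proof}
Consider two conditions on a monic polynomial $g\in\FF_\p[x]$ of degree $d$:
\begin{itemize}
\item[(a)] $g$ is the product of $x$ and an irreducible polynomial;
\item[(b)] $g$ has simple roots $0$ and $\beta\in\FF_\p^\times$, and $g-\beta$ has no root in $\FF_\p$.
\end{itemize}
Put $Q=N(\p)$. We claim that each condition holds for $\gg_d Q^{d-1}$ polynomials when $Q$ is large. This is clear for (a). For (b), fix $\beta\neq0$ and a monic $g_0$ of degree $d-2$ with $g_0(0)=0$, and put $g=x(x-\beta)(g_0+\gamma)$ with $\gamma\in\FF_\p$. Then $g-\beta$ has no root in $\FF_\p$ if $\gamma$ is not a value on $\PP^1(\FF_\p)$ of the degree $d$ function
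\[
R(x)=\frac{\beta}{x(x-\beta)}-g_0(x).
\]
Since $R$ has simple poles at $0$ and $\beta$, the curve $R(x)=R(y)$ in $\PP^1\times\PP^1$ is smooth at $(0,\beta)$. The component through this point is geometrically irreducible, is defined over $\FF_\p$, and is not the diagonal. By Weil's bound, there are at least $Q-O(Q^{1/2})$ pairs $x\neq y$ with $R(x)=R(y)$. The fibers of $R$ have at most $d$ points, so $R$ omits at least $Q/d-O(Q^{1/2})$ values $\gamma$. The roots $0$ and $\beta$ are simple for all but two $\gamma$. Each $g$ arises from at most $d$ pairs $(\beta,g_0)$, so the claim follows.

The sum $\sum_\p N(\p)^{-1}$ diverges. By Lemma~\ref{L:sieve}, almost all $f$ satisfy (a) modulo one prime and (b) modulo another. Take such an $f$. At the first prime $\p$, the element $0$ is a simple root of $f^{n-1}\bmod\p$. Hensel's lemma and the irreducibility of $f^{n-1}$ give an embedding $K(\alpha)\hookrightarrow K_\p$ with $\alpha\equiv0$. So the Galois group of $f-\alpha$ contains a $(d-1)$-cycle. At the second prime, $(f^{n-1})'(\beta)\equiv f'(\beta)f'(0)^{n-2}\not\equiv0$, and we get an embedding with $\alpha\equiv\beta$. So $f-\alpha$ has no root in $K(\alpha)$. A subgroup of $S_d$ that contains a $(d-1)$-cycle and has no fixed point is doubly transitive.
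\end{proof}

\section{Generic sequences}\label{S:generic}

\subsection{Hasse derivatives}
Fix $t\in A$ such that $K/\FF_q(t)$ is finite and separable. There is a unique $\FF_q$-algebra homomorphism
\[
\Theta\colon K^\sep\to K^\sep[[\eps]],\qquad \Theta(z)=\sum_{i\geq0}z^{[i]}\eps^i,
\]
with $z^{[0]}=z$ and $\Theta(t)=t+\eps$. The $z^{[i]}$ are the \defi{Hasse derivatives} of $z$. They satisfy $(z^{[i]})^{[l]}=\binom{i+l}{i}z^{[i+l]}$, and they extend by continuity to the completions of the finite separable extensions of $K$. By Hensel's lemma, a separable algebraic extension of a field that is stable under the Hasse derivatives is again stable. For a polynomial or power series $g$, we write $g_\eps=g+\dot g\eps+\cdots$ for the result of applying $\Theta$ to its coefficients. The derivative of $g$ with respect to its variable is $g'$.

Let $L/K$ be finite and separable. Put $e_w=0$ if $w$ is finite and $e_w=1-\ord_w t$ otherwise. Define an effective divisor $\Delta=\sum\Delta_w\,w$ of $L$ by $\Delta_w=2\max(\ord_w dt,0)+2e_w$.

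\begin{lemma}\label{L:Hasse}
Let $z\in L_w$ and $i\geq1$. Then $\ord_w z^{[i]}\geq\ord_w z-i-i\Delta_w$. If $z$ is integral, then also $\ord_w z^{[i]}\geq -i\Delta_w$. If $z$ is integral and $\Delta_w=0$, then $\ord_w z\geq\mu$ if and only if $z^{[i]}$ vanishes at $w$ for all $0\leq i<\mu$.
\end{lemma}
\begin{proof}
Write $L_w=\FF_w((\pi))$ and $\Theta(\pi)=\pi+\eta$. Then $\Theta(z)=\sum_j z_j\eta^j$, where the $z_j$ are the Hasse derivatives of $z$ with respect to $\pi$. We have $\ord z_j\geq\ord z-j$, and $z_j$ is integral if $z$ is. Taking $z=t$ gives $\eps=\sum_{j\geq1}t_j\eta^j$, with $\ord t_1=\ord dt$ and $\ord t_j\geq -je_w$. Put $a=\max(\ord t_1,0)+2e_w$. Then $\eps/(\pi^at_1)$ is an integral power series in $\eta/\pi^a$ with linear coefficient $1$. Inverting this series shows that the coefficient of $\eps^i$ in $\eta$, and hence in every $\eta^j$, has order at least $-i\Delta_w$. This proves the two inequalities. If $\Delta_w=0$, we can take $\pi=t-\gamma$ with $\gamma\in\FF_w$. Then $z^{[i]}$ reduces to the coefficient of $\pi^i$ in $z$.
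\end{proof}

\subsection{Generic sequences}
Let $\calR$ be the polynomial ring over $\FF_p$ in indeterminates $a_i^{[l]}$ with $1\leq i\leq d$ and $l\geq0$. We give $a_i^{[l]}$ the \defi{weight} $i$, and we write $a_i=a_i^{[0]}$. For $Q\in\calR$ and $f\in\calP(H)$, let $Q(f)\in K$ be obtained by substituting the Hasse derivatives of the coefficients of $f$. If $Q$ is homogeneous of weight $r$, then $\log|Q(f)|\leq rH+O_Q(1)$ by Lemma~\ref{L:Hasse}.

\begin{lemma}\label{L:size}
Let $Q\in\calR$ be non-zero and homogeneous of weight $r$, and let $\delta>0$. The proportion of $f\in\calP(H)$ with $\log|Q(f)|\geq(r-\delta)H$ tends to $1$.
\end{lemma}
\begin{proof}
Let $P$ be a power of $p$ that exceeds every $l$ for which some $a_i^{[l]}$ occurs in $Q$. Each coefficient of $f$ is uniquely of the form $a_i=\sum_{0\leq j<P}t^jx_{ij}$, where the $x_{ij}$ are $P$-th powers in $K$. For $l<P$ we have $a_i^{[l]}=\sum_j\binom jl t^{j-l}x_{ij}$. This substitution is invertible. So $Q(f)=\widetilde Q(x_{ij})$ for a non-zero polynomial $\widetilde Q$ over $K$, which is homogeneous of weight $r$ when $x_{ij}$ has weight $i$.

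Let $X_{ij}$ be the additive group of $P$-th powers $x\in A$ with $\log|t^jx|\leq iH$. The set $\calP(H)$ is a union of cosets of $\prod X_{ij}$. On each coset the $x_{ij}$ are independent, and uniformly distributed on translates of the $X_{ij}$. Fix $\delta'>0$. By Riemann--Roch, the probability that $\log|x_{ij}-\theta|<(i-\delta')H$ tends to $0$, uniformly in the coset and in $\theta\in\Omega$.

Factor $\widetilde Q$ over $\Omega$ as a polynomial in one variable, the values of the others being given, and apply induction to its leading coefficient. We find that with probability tending to $1$,
\[
\log|\widetilde Q|\geq \sum e_{ij}(i-\delta')H-O(1),
\]
where $\prod x_{ij}^{e_{ij}}$ is the lexicographically leading monomial of $\widetilde Q$. Since $\sum ie_{ij}=r$, the lemma follows.
\end{proof}

\begin{defn}
A sequence of polynomials $f_\iota\in\calP(H_\iota)$ with $H_\iota\to\infty$ is \defi{generic} if $\log|Q(f_\iota)|/H_\iota\to r$ for every non-zero homogeneous $Q\in\calR$, where $r$ is the weight of $Q$.
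\end{defn}

\emph{From here until the end of \S\ref{S:transposition}, we fix a generic sequence and a non-principal ultrafilter on its set of indices.} We suppress the index, so $f$ and $H$ denote sequences. An assertion about sequences is understood to hold for all indices in some member of the ultrafilter. A \defi{constant} is a quantity that does not depend on the index. Thus $O(H)$ denotes a real sequence of absolute value at most $cH$ for some constant $c$, and $o(H)$ denotes one for which this holds with every constant $c>0$.

Let $K^*\subseteq\overline K{}^*\subseteq\Omega^*$ be the ultrapowers of $K\subseteq\overline K\subseteq\Omega$. By genericity, the map $Q\mapsto Q(f)$ embeds $\calR$ in $K^*$. Let $F\subseteq K^*$ be its fraction field, and let $F^\sep\subseteq\Fbar$ be the separable and algebraic closures of $F$ in $\overline K{}^*$. In this way $f=x^d+a_1x^{d-1}+\dots+a_d$ is both a sequence of polynomials over $A$ and the generic polynomial over $F$. The fields $F$ and $F^\sep$ are stable under the Hasse derivatives.

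An element of $\Fbar$ has bounded degree over $K$ and has height $O(H)$, as one sees from its minimal polynomial. Let $L$ be generated over $K$, index by index, by finitely many elements of $F^\sep$. Then $L/K$ is separable of bounded degree, and $L$ has genus $O(H)$ by Castelnuovo's inequality. Therefore
\begin{equation}\label{E:Delta}
\deg\Delta=O(H).
\end{equation}

Let $F_0\subseteq F$ be the field of quotients of homogeneous elements of equal weight, and put $\tau=1/a_1$. Then $F=F_0(\tau)$, and $\tau$ is transcendental over $F_0$. By genericity,
\begin{equation}\label{E:weight zero}
\log|\tau|=-H+o(H),\qquad \log|z|=o(H)\ \text{ for every $z\neq0$ that is algebraic over $F_0$.}
\end{equation}

\subsection{Critical orbits}
Let $c_1,\dots,c_m\in\Fbar$ be the distinct roots of $f'$. Since $p\nmid d$, we have $1\leq m\leq d-1$, the $c_j$ are integral over $A$, and $\log|c_j|\leq H$. For $n\geq1$, define $y_j(n)=f^n(c_j)$ and $\xi_j(n)$ by
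\[
f_\eps^n(c_j)\equiv y_j(n)+\xi_j(n)\eps \pmod{\eps^2}.
\]
Put $v_j=y_j(1)$. If $p$ is odd, then $\xi_j(n)=y_j(n)^{[1]}$. If $p=2$, the critical points are inseparable and these two quantities must be distinguished. Let $f_2(x)$ be the coefficient of $z^2$ in $f(x+z)$.

\begin{lemma}\label{L:critical}\hfill
\begin{enumerate}
\item We have $f_2(c_j)\neq0$ and $\dot f'(c_j)\neq0$.
\item The elements $c_j^p$ and $v_j-a_d$ are separable and algebraic over $\FF_p(a_1,\dots,a_{d-1})$, and the $v_j$ are distinct.
\item We have $dH-o(H)\leq\log|v_j|\leq dH$, and $\log|y_j(n)|=d^{n-1}\log|v_j|$ simultaneously for all $n\geq1$. In particular, for each $j$ the points $y_j(n)$ are distinct, non-zero and non-critical, and all iterates of $f$ are separable.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation $f'(c_j)=0$ expresses $a_{d-1}$ in terms of $a_1,\dots,a_{d-2},c_j$, so these elements are algebraically independent. Now $f_2(c_j)$ is $1$ if $d=2$, and otherwise it is $a_{d-2}$ plus a polynomial in the other elements. Also $\dot f'(c_j)=a_{d-1}^{[1]}+\cdots$ is a non-zero linear form in the $a_i^{[1]}$ whose coefficients are algebraic over $\FF_p(a_1,\dots,a_d)$. This proves (i).

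If $p$ is odd, then $f''(c_j)=2f_2(c_j)\neq0$, so $c_j$ is separable. The $v_j$ are distinct because $\partial v_j/\partial a_{d-1}=c_j$. If $p=2$, write $f=U(x^2)+xV(x^2)$. The polynomials $U$ and $V$ have degree $(d-1)/2$, with $V$ monic, and their other coefficients are the independent elements $a_i$. The $c_j^2$ are the roots of $V$, and $v_j=U(c_j^2)$. This proves (ii).

The element $\tau^dv_j$ is a critical value of $\tau^df(x/\tau)\in F_0[x]$, and it is non-zero by (ii). So the first claim of (iii) follows from \eqref{E:weight zero} and $\log|c_j|\leq H$. The rest follows because $|f(y)|=|y|^d$ whenever $\log|y|>H$.
\end{proof}

\subsection{Convergent series}
Put $k=F_0(\tau^dv_1,\dots,\tau^dv_m)$. This is a finite separable extension of $F_0$, and $k(\tau)=F(v_1,\dots,v_m)$. The Hasse derivatives preserve weights, so they preserve $k$ and each of the spaces $k\tau^r$. We let them act term by term on $k((\tau))$.

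Let $\calC$ be the set of series $\sum_{r\geq r_0}z_r\tau^r\in k((\tau))$ for which there is a finite set $\Sigma\subseteq k$ such that each $z_r$ is a polynomial over $\FF_p$ in the elements of $\Sigma$, of degree $O(r)$ as $r\to\infty$. This is a subfield containing $k(\tau)$; to invert a series, one adds the inverse of its leading coefficient to $\Sigma$. It is stable under the $i$-th Hasse derivative; one adds to $\Sigma$ the elements $z^{[l]}$ and $\tau^{[l]}/\tau$ with $z\in\Sigma$ and $l\leq i$.

These series can be summed. The ring $\FF_p[\Sigma]$ is finitely presented. So on a member of the ultrafilter, evaluation at the index is a ring homomorphism from $\FF_p[\Sigma]$ to the local field $K_\infty':=K_\infty(v_1,\dots,v_m)$. By \eqref{E:weight zero},
\[
\log|z_r\tau^r|\leq -rH+(1+|r|)\,o(H)
\]
uniformly in $r$, so the series converges in $K'_\infty$. Summation is a field homomorphism $\calC\to\Omega^*$ that extends the inclusion of $k(\tau)$. By continuity it commutes with the Hasse derivatives.

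We identify $\calC$ with its image, and we let $\Cbar\supseteq\Fbar$ be its algebraic closure in $\Omega^*$. A series with leading term $z_{r}\tau^{r}$ has logarithmic size $-rH+o(H)$. Hence
\begin{equation}\label{E:C size}
\log|z|=O(H)\quad\text{for every }z\in\Cbar{}^\times.
\end{equation}

\begin{lemma}\label{L:constants}
If $z\in\calC$ and $\Theta(z)=z$, then $z$ is algebraic over $\FF_p$.
\end{lemma}
\begin{proof}
Every term of $z$ is fixed by $\Theta$, so we may assume that $z\in k(\tau)$. Applying $\Theta$ to the minimal equation of $z$ over $F$ shows that its coefficients are fixed. So we may assume that $z=Q_1/Q_2$ with $Q_1,Q_2\in\calR$. The identity $\Theta(Q_1)Q_2=Q_1\Theta(Q_2)$ holds in $\calR[[\eps]]$. So for each index with $Q_2(f)\neq0$, all the higher Hasse derivatives of $Q_1(f)/Q_2(f)\in K$ vanish, and this element lies in $\FF_q$. Thus $z^q=z$.
\end{proof}

\section{Invariant varieties of jets}\label{S:jets}

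This section is algebraic. All varieties are over the algebraically closed field $\Cbar$, and all integers are constants. For $\kappa\geq0$, let $J_\kappa$ be the affine space of \defi{jets} $z=z_0+z_1\eps+\dots+z_\kappa\eps^\kappa$ modulo $\eps^{\kappa+1}$. The polynomial $f$ induces a morphism
\[
\phi\colon J_\kappa\to J_\kappa,\qquad z\mapsto f_\eps(z).
\]
It sends $z_0$ to $f(z_0)$. For $i\geq1$, it sends $z_i$ to $f'(z_0)z_i$ plus a polynomial in $z_0,\dots,z_{i-1}$. In particular, it is bijective on the fiber over any non-critical point of $J_0$.

\begin{prop}\label{P:jets}
Let $V\subseteq J_\kappa$ be an irreducible closed subvariety that dominates $J_0$. If $\phi^r(V)\subseteq V$ for some $r\geq1$, then $V=J_\kappa$.
\end{prop}

We begin with $\kappa=1$. We will use twice the following remark: a polynomial $\Pi$ that satisfies $\Pi\circ f=(f')^e\,\Pi$ with $e\geq1$ is zero. Indeed, it vanishes at $y_1(1)$, and then by induction at all the distinct points $y_1(n)$.

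\begin{lemma}\label{L:curves}
There is no non-empty closed curve $V\subseteq J_1$, all of whose components dominate $J_0$, such that $\phi^r(V)\subseteq V$ for some $r\geq1$.
\end{lemma}
\begin{proof}
Replacing $V$ by the closure of $\bigcup_{i<r}\phi^i(V)$, we may assume that $r=1$. Let $P(x,Y)=0$ be an equation for $V$, and let $R$ be the set of roots of $P(x,Y)$ in an algebraic closure of $\Cbar(x)$. The polynomial $P(f(x),Y)$ has the same number of distinct roots. Since $\phi(V)\subseteq V$, these roots are exactly the elements $f'\eta+\dot f$ with $\eta\in R$. Choose $a$ such that $P_1=\prod_{\eta\in R}(Y-\eta)^{p^a}$ has coefficients in $\Cbar(x)$. Then
\[
P_1(f(x),Y)=\prod_{\eta\in R}\big(Y-f'\eta-\dot f\big)^{p^a}.
\]
Let $Z\subseteq\Cbar$ be the finite set of poles of the coefficients of $P_1$. The identity shows that $f^{-1}(Z)\subseteq Z$. So $f$ permutes $Z$ and is totally ramified at each of its points. No critical point is periodic, so $Z$ is empty.

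It follows that $\Pi=\prod_{\eta\neq\eta'}(\eta-\eta')^{p^a}$ is a non-zero polynomial in $x$. It satisfies $\Pi\circ f=(f')^e\Pi$ with $e=p^a\#R(\#R-1)$. By the remark, $R$ consists of a single element $\eta$. Take $a$ minimal such that $S=\eta^{p^a}$ lies in $\Cbar[x]$. We have $S\circ f=(f')^{p^a}S+\dot f^{p^a}$. If $a\geq1$, then $S'\neq0$ and $S'\circ f=(f')^{p^a-1}S'$, contrary to the remark.

So $\eta$ is a polynomial with $\eta\circ f=f'\eta+\dot f$. Evaluate this identity and its derivative at a fixed point $\beta$ of $f$, and eliminate $\eta(\beta)$. We get
\[
f''(\beta)\dot f(\beta)+(1-f'(\beta))\dot f'(\beta)=0.
\]
This is a linear relation among the $a_i^{[1]}$ whose coefficients are algebraic over $\FF_p(a_1,\dots,a_d)$, so it is trivial. The coefficients of $a_d^{[1]}$ and $a_{d-1}^{[1]}$ give $f''(\beta)=0$ and $f'(\beta)=1$. Thus $\beta$ is algebraic over $\FF_p(a_1,\dots,a_{d-1})$. Since $f(\beta)=\beta$, so is $a_d$, which is absurd.
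\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:jets}]
By Lemma~\ref{L:curves} and induction, we may assume that $\kappa\geq2$ and that $V$ dominates $J_{\kappa-1}$. Suppose that $V\neq J_\kappa$. Then $V$ is defined by one irreducible polynomial $P$, which involves $z_\kappa$. Put $g=f^r$. We have $P\circ\phi^r=CP$ for a non-zero polynomial $C$.

We claim that $C$ is a non-constant polynomial in $z_0$ alone. Comparing degrees shows that $C$ does not involve $z_\kappa$. As a polynomial in $z_\kappa$ over $\Cbar(z_0)[z_1,\dots,z_{\kappa-1}]$, $P$ is primitive. Composition with $\phi^r$ consists of the extension of scalars $z_0\mapsto g(z_0)$ followed by an invertible triangular change of the other variables. So $P\circ\phi^r$ is primitive too, and therefore $C\in\Cbar[z_0]$. Now order the monomials in $z_\kappa>\dots>z_1$ lexicographically. If the leading monomial of $P$ has degree $e\geq1$ and coefficient $b(z_0)$, then $(b\circ g)(g')^e=Cb$. This proves the claim.

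Let $\beta$ be a root of $C$. Then $V$ contains the image under $\phi^r$ of the fiber of $J_\kappa\to J_0$ over $\beta$. It does not contain a whole fiber, because $P$ is irreducible. So there is a least $i<r$ for which $f^i(\beta)$ is a critical point $c_j$, and $\phi^i$ maps the fiber over $\beta$ onto the fiber over $c_j$. For $s=s_0+s_1\eps+\cdots$, we have
\[
f_\eps(c_j+\eps s)=y_j(1)+\xi_j(1)\eps+\eps^2 G(s,\eps),
\]
where $G$ is a polynomial in $s$ over $\Cbar[[\eps]]$ with
\[
G(s,0)=G(0,0)+\dot f'(c_j)s+f_2(c_j)s^2.
\]
The derivative of $G(s,0)$ is a non-zero polynomial by Lemma~\ref{L:critical}(i). By Hensel's lemma, $\phi$ maps the fiber over $c_j$ onto a dense subset of the fiber of $J_\kappa\to J_1$ over $y_j(1)+\xi_j(1)\eps$.

The points $y_j(n)$ are not critical. It follows that $V$ contains the whole fiber over the point $y_j(n)+\xi_j(n)\eps$ of $J_1$ for every positive $n\equiv -i\pmod r$. These points have distinct images in $J_0$, and the set of them is mapped into itself by $\phi^r$. By Lemma~\ref{L:curves}, they are Zariski dense in $J_1$. Hence $V=J_\kappa$, a contradiction.
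\end{proof}

\section{The B\"ottcher uniformization}\label{S:Bottcher}

In this section and the next, $n$ is a sequence of integers that tends to infinity along the ultrafilter. We make no assumption on its size relative to $H$. Put
\[
B:=d^nH,
\]
so that $H=o(B)$.

\begin{prop}\label{P:independence}
Each of the following families is algebraically independent over $\Fbar$:
\begin{enumerate}
\item the two elements $y_1(n)$ and $\xi_1(n)$;
\item the elements $y_1(n)^{[i]}$ with $i\geq0$;
\item the elements $y_1(n)^{[i]}$ and $y_j(n-s)^{[i]}$ with $i\geq0$, for any fixed $j\neq1$ and $s\in\{0,1\}$.
\end{enumerate}
\end{prop}

The proof will be completed in \S\ref{SS:independence}.

\subsection{The B\"ottcher coordinate}
Since $p\nmid d$, there is a unique series
\[
\Psi(w)=w^{-1}(1+\psi_1w+\psi_2w^2+\cdots)\quad\text{with}\quad f(\Psi(w))=\Psi(w^d).
\]
Its use in the study of arboreal representations goes back to Ingram \cite{Ing13}. Solving for the coefficients recursively shows that $\psi_r\in\FF_p[a_1,\dots,a_d]$ is a sum of monomials of weight at most $r$. The same then holds for the coefficients $\varphi_r$ of the inverse series $\Phi(y)=y^{-1}(1+\varphi_1y^{-1}+\cdots)$. So for each index, $\Psi$ and $\Phi$ converge and are inverse to each other on the regions $0<|w|<q^{-H}$ and $|y|>q^H$.

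Put $W_j=\Phi(v_j)$. The term $\varphi_rv_j^{-r-1}$ is divisible by $\tau^{(d-1)r+d}$ in $k[\tau]$, and its coefficients have degree $O(r)$ in the elements $a_i\tau^i$ and $(\tau^dv_j)^{-1}$. Hence $W_j$ lies in $\calC$ and has leading term $1/v_j$. For the same reason, $\dot\Phi(v_j)$ and $\Phi'(v_j)$ lie in $\calC$. With $N=d^{n-1}$, we have
\begin{equation}\label{E:uniformization}
y_j(n)=\Psi(W_j^N),\qquad \log|W_j^N|=-B+o(B).
\end{equation}

Let $\nu\in\ZZ_p$ be the limit of $N$ along the ultrafilter. A series $\lambda\equiv1\pmod\eps$ satisfies $\lambda^{p^e}\equiv1\pmod{\eps^{p^e}}$. So if $\lambda$ has coefficients in $\calC$ or $\Cbar$, then $\lambda^N=\lambda^\nu$ has coefficients in the same field.

The next lemma is a characteristic $p$ relative of the hypertranscendence theorem of Becker and Bergweiler \cite{BB95}.

\begin{lemma}\label{L:leaf}
Let $\lambda\in1+\eps\,\Cbar[[\eps]]$, and write $\Psi_\eps(\lambda w)=\sum_i\sigma_i(w)\eps^i$. The series $\sigma_i\in\Cbar((w))$ are algebraically independent over $\Cbar$.
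\end{lemma}
\begin{proof}
Fix $\kappa$, and let $V\subseteq J_\kappa$ be the variety defined by the relations among $\sigma_0,\dots,\sigma_\kappa$. It is irreducible and it dominates $J_0$. Choose $p^e>\kappa$, and $r\geq1$ with $d^r\equiv1\pmod{p^e}$. Then
\[
f_\eps^r(\Psi_\eps(\lambda w))=\Psi_\eps(\lambda^{d^r}w^{d^r})\equiv\Psi_\eps(\lambda w^{d^r})\pmod{\eps^{\kappa+1}}.
\]
So $\phi^r(V)\subseteq V$, and Proposition~\ref{P:jets} applies.
\end{proof}

\subsection{Comparing two critical points}
We call $z\in\Omega^*$ \defi{negligible} if $\log|z|\leq-cB$ for some constant $c>0$. By \eqref{E:C size}, the only negligible element of $\Cbar$ is $0$. By Lemma~\ref{L:Hasse} and \eqref{E:Delta}, the Hasse derivatives of a negligible sequence in $K'_\infty$ are negligible.

\begin{lemma}\label{L:unit}
Let $j\neq1$, $u=W_1/W_j$ and $\theta\in\Cbar{}^\times$. Then $u^N-\theta$ is not negligible.
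\end{lemma}
\begin{proof}
Suppose that it is. We will show that $\nu$ is rational, and then that $u$ is very close to a root of unity.

Let $\sum_{i=0}^e b_iX^i$, with $b_e=1$, be the minimal polynomial of $\theta$ over $\calC$. Its value at $u^N$ is negligible, and so are the Hasse derivatives of this value. We have $\Theta(u^N)=\Lambda u^N$, where $\Lambda=(\Theta(u)/u)^\nu\in\calC[[\eps]]$. Consider the coefficient of any power of $\eps$ in
\[
\sum_{i=0}^{e}\big(\Theta(b_i)\Lambda^i-b_i\Lambda^e\big)X^i.
\]
It is a polynomial over $\calC$ of degree less than $e$. Its value at $u^N$ is negligible, so its value at $\theta$ is negligible and hence zero. The polynomial therefore vanishes, and
\begin{equation}\label{E:coefficients}
\Theta(b_i)=b_i\Lambda^{e-i}\qquad(0\leq i\leq e).
\end{equation}

Let $b\in k(\tau)^\times$ be the leading term of $b_0$. The leading term of $u$ is $u_0=v_j/v_1\in k$. Taking leading terms in \eqref{E:coefficients} gives
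\begin{equation}\label{E:leading}
\Theta(b)/b=(\Theta(u_0)/u_0)^{e\nu}.
\end{equation}
Let $E$ be the field generated by the $a_i^{[l]}$ with $i<d$ and by $v_1-a_d,\dots,v_m-a_d$. Let $\mathcal O$ be the localization of the polynomial ring $E[a_d,a_d^{[1]},\dots]$ at the prime generated by the linear polynomial $v_1$. By Lemma~\ref{L:critical}(ii), this is a discrete valuation ring of $k(\tau)$ that is stable under the Hasse derivatives, and both $v_j$ and $v_1^{[1]}$ are units in it. Let $\delta\neq0$ be the residue of $v_1^{[1]}$.

Suppose that $z\in k(\tau)^\times$ has valuation $s$. After the substitution $\eps\mapsto v_1\eps$, the series $\Theta(z)/z$ has coefficients in $\mathcal O$ and reduces to $(1+\delta\eps)^s$. Applied to \eqref{E:leading}, this gives $(1+\delta\eps)^s=(1+\delta\eps)^{-e\nu}$ for an integer $s$. Hence $e\nu\in\ZZ$.

Choose $\omega\in\Cbar$ with $\omega^e=u^{e\nu}$. By \eqref{E:coefficients}, the elements $(b_i/\omega^{e-i})^e$ of $\calC$ are fixed by $\Theta$. By Lemma~\ref{L:constants}, $\theta/\omega$ is algebraic over $\FF_p$. So $(\theta/\omega)^l=1$ for some constant $l\geq1$. Put $M=l(eN-e\nu)$. This is a positive integer with $M=O(d^n)$, and $u^M-1=(u^N/\theta)^{el}-1$ is negligible.

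Write $M=p^aM'$ with $p\nmid M'$. Since $p^a=O(d^n)$, we have $\log|u^{M'}-1|\leq-cH$ for a constant $c>0$. Distinct $M'$-th roots of unity are at distance $1$ from each other, so one of them, say $\zeta$, satisfies $\log|u-\zeta|\leq-cH$. It lies in the constant field of $K'_\infty$, which has bounded size. So $\zeta$ is a fixed element of $\FFbar_p$. We also have $\log|u-u_0|\leq-H+o(H)$. By \eqref{E:weight zero}, these two estimates force $u_0=\zeta$. This is impossible, since $u_0$ has valuation $-1$ for $\mathcal O$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:independence}}\label{SS:independence}
Put $w_j=W_j^N$. By \eqref{E:uniformization},
\begin{equation}\label{E:jets of y}
\Theta(y_j(n))=\Psi_\eps(\lambda_jw_j),\qquad\text{where }\lambda_j=(\Theta(W_j)/W_j)^\nu.
\end{equation}
Next let $\lambda=1+\eps\,(\dot\Phi(v_1)+\Phi'(v_1)\xi_1(1))/W_1$, which has coefficients in $\Cbar$. Then $v_1+\xi_1(1)\eps\equiv\Psi_\eps(\lambda W_1)\pmod{\eps^2}$. Applying $f_\eps^{n-1}$ gives
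\begin{equation}\label{E:jets of xi}
y_1(n)+\xi_1(n)\eps\equiv\Psi_\eps(\lambda^\nu w_1)\pmod{\eps^2}.
\end{equation}
So all the elements in question, apart from those with $s=1$, are values of series $\sigma_i$ as in Lemma~\ref{L:leaf}.

For fixed $i$, the coefficient of $w^r$ in $\sigma_i$ has logarithmic size at most $rH+O(H)$, simultaneously for all $r$. Indeed, $\log|\psi_r^{[l]}|\leq rH+O_l(1)$ by Lemma~\ref{L:Hasse}, and a series congruent to $1$ modulo $\eps$ has only finitely many powers modulo $\eps^{i+1}$.

Consider (i) and (ii). Substitute the relevant series $\sigma_i$ into a non-zero polynomial over $\Fbar$. By Lemma~\ref{L:leaf}, the result is a series $\sum_{r\geq r_0}g_rw^r$ over $\Cbar$ with $g_{r_0}\neq0$. At $w=w_1$, its first term has logarithmic size $-r_0B+o(B)$ by \eqref{E:C size} and \eqref{E:uniformization}. The sum of the others has logarithmic size at most $-(r_0+1)B+o(B)$. So the value is non-zero.

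Consider (iii) with $s=0$. We now use series in two separate variables. By Lemma~\ref{L:leaf}, a non-zero polynomial over $\Fbar$ gives a non-zero series $\sum g_{rr'}w^r(w')^{r'}$ over $\Cbar$. The exponents are bounded below, and $\log|g_{rr'}|\leq(r+r')H+O(H)$ uniformly. Let $r_0$ be the least total degree that occurs. At $(w_1,w_j)$, the terms of higher degree contribute logarithmic size at most $-(r_0+1)B+o(B)$. The terms of degree $r_0$ add up to
\[
g\,w_1^rw_j^{r_0-r}\prod_l(u^N-\theta_l),
\]
where $u=W_1/W_j$, the product is finite and possibly empty, and $g,\theta_l\in\Cbar{}^\times$. By Lemma~\ref{L:unit}, this has logarithmic size at least $-r_0B-o(B)$. So the value is again non-zero.

Finally, for each $\kappa$ the elements $y_j(n)^{[i]}$ with $i\leq\kappa$ are polynomials over $F$ in the $y_j(n-1)^{[i]}$ with $i\leq\kappa$. So the case $s=1$ follows by comparing transcendence degrees. \qed

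\section{Transpositions}\label{S:transposition}

\begin{prop}\label{P:transposition}
The group $G_n^\geom(f)$ contains an element that acts on the roots of $f^n$ as a transposition.
\end{prop}

We count places in a field $L$ generated over $K$ by finitely many elements of $F^\sep$, including the $v_j$ and the $c_j^p$. A statement holds for \defi{large} $L$ if it holds once these generators include a suitable finite set. An effective divisor of $L$ is \defi{small} if it has degree $O(H)$. Thus $\Delta$ is small, and so are the divisors of zeros and poles of a non-zero element of $F^\sep$ lying in $L$. We say that $\xi_1(n)$ vanishes at $w$ if $\xi_1(n)^p\in L$ does.

As in \cite{GNT13,HJ20}, we write $y_j(n)=f^\ell(y_j(n-\ell))$ for a large constant $\ell$. A zero of $y_j(n)$ is then a place at which $y_j(n-\ell)$ meets the set $Z_\ell\subseteq F^\sep$ of the $d^\ell$ roots of $f^\ell$.

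We will need a height bound. Let $z\neq0$ be a fixed polynomial over $F^\sep$, of total degree $e$, in $\xi_1(n-\ell)$ and the elements $y_j(n-\ell-s)^{[i]}$ with $s\in\{0,1\}$. Then
\begin{equation}\label{E:height}
h(z)\leq e\,d^{-\ell}B+O(H).
\end{equation}
Indeed, $y_j(n-\ell-s)$ is integral over $A$, and its conjugates have logarithmic size at most $d^{-\ell}B$. By Lemma~\ref{L:Hasse}, its derivatives obey the same bounds at every place, up to a small divisor. The same lemma, applied to the coefficients of $f^{n-\ell}$, gives these bounds for $\xi_1(n-\ell)$.

\subsection{Multiple zeros}
The auxiliary polynomial in the next proof is of the kind used by Osgood \cite{Osg73}.

\begin{lemma}\label{L:simple}
Let $\eta>0$ be a constant. For large $L$,
\[
\sum_{w}\max(\ord_wy_1(n)-1,0)\deg w\leq\eta B,
\]
and the places at which both $y_1(n)$ and $\xi_1(n)$ vanish have total degree at most $\eta B$.
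\end{lemma}
\begin{proof}
Put $e=\lceil(2d^\ell)^{1/2}\rceil$, and choose $\ell$ so that $pe\,d^{-\ell}<\eta$. There are more than $d^\ell$ monomials of degree at most $e$ in two variables. So there is a non-zero polynomial $P$ over $F^\sep$, of degree at most $e$, with $P(\alpha,\alpha^{[1]})=0$ for all $\alpha\in Z_\ell$. Put $y=y_1(n-\ell)$ and $\xi=\xi_1(n-\ell)$. By Proposition~\ref{P:independence}, applied to the sequence $n-\ell$, the elements $z=P(y,y^{[1]})$ and $\tilde z=P(y,\xi)$ are non-zero. They satisfy \eqref{E:height}.

Let $w$ be a zero of $y_1(n)$; it is a finite place. Choose $\alpha\in Z_\ell$ with $a:=\ord_w(y-\alpha)$ maximal. Then
\[
\ord_wy_1(n)\leq a+\sum_{\alpha'\neq\alpha}\ord_w(\alpha-\alpha').
\]
By Lemma~\ref{L:Hasse}, $\ord_w(y^{[1]}-\alpha^{[1]})\geq\max(a-1,0)-\Delta_w$. Expanding $P$ around $(\alpha,\alpha^{[1]})$, we find a small divisor $\sum D_w\,w$ such that $\ord_wz\geq\ord_wy_1(n)-1-D_w$ for all these $w$. The sum in the lemma is thus at most $h(z)+O(H)\leq\eta B$.

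For the second claim, we use the identities
\[
\xi_1(n)=(f^\ell)'(y)\,\xi+\dot g(y),\qquad 0=(f^\ell)'(\alpha)\,\alpha^{[1]}+\dot g(\alpha),
\]
where $g=f^\ell$. Suppose that $y_1(n)$ and $\xi_1(n)$ vanish at $w$, and that $w$ lies outside a suitable small divisor. Then $y\equiv\alpha$ for some $\alpha\in Z_\ell$, and the identities give $\xi\equiv\alpha^{[1]}$. So $\tilde z^p\in L$ vanishes at $w$. These places have total degree at most $p\,h(\tilde z)+O(H)\leq\eta B$.
\end{proof}

\subsection{Common zeros}
For $S$-units, Corvaja and Zannier \cite{CZ08} bound common zeros by means of Wronskians. The elements $y_j(n)$ are far from being units. We use instead a count of differential polynomials of very high order, in the spirit of the existence theorems for jet differentials \cite{Dem11}.

\begin{lemma}\label{L:gcd}
Let $\eta>0$ be a constant, let $j\neq1$, and let $s\in\{0,1\}$. For large $L$, the places at which both $y_1(n)$ and $y_j(n-s)$ vanish have total degree at most $\eta B$.
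\end{lemma}
\begin{proof}
Consider the polynomial ring over $F^\sep$ in variables $X^{[i]}$ and $Y^{[i]}$ with $i\geq0$. Extend $\Theta$ to it by $\Theta(X^{[i]})=\sum_l\binom{i+l}{i}X^{[i+l]}\eps^l$, and likewise for $Y$. The \defi{order} of a monomial is the sum of its superscripts $i$, counted with multiplicity. The $l$-th Hasse derivative raises orders by at most $l$. Let $b(M)$ be the number of monomials of order at most $M$ in the variables with $i\geq1$. It counts pairs of partitions, so $\log b(M)=O(M^{1/2})$.

Choose an integer $\mu$ with $2(2/\mu)^{1/2}<\eta/2$. Since $b$ grows subexponentially, there is an $M$ with $b(M+\mu)\leq2b(M)$. Then choose $\ell$ with $Md^{-\ell}<\eta/2$, and put $e=\lfloor d^\ell(2\mu)^{1/2}\rfloor$. Let $V$ be the span of the monomials of order at most $M$ that have degree at most $e$ in each of $X^{[0]}$ and $Y^{[0]}$. Then
\[
\dim V=(e+1)^2b(M)>2\mu d^{2\ell}b(M).
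\]
Let $V_l$ be the set of $P\in V$ such that, for all $i<l$ and all $\alpha,\beta\in Z_\ell$, the polynomial $P^{[i]}$ becomes zero on substituting $X^{[0]}=\alpha$ and $Y^{[0]}=\beta$. By the Leibniz rule, $V_l$ is a subspace, and the map that sends $P$ to these $d^{2\ell}$ specializations of $P^{[l]}$ is linear on $V_l$. Its kernel is $V_{l+1}$. For $l<\mu$, its rank is at most $d^{2\ell}b(M+\mu)\leq 2d^{2\ell}b(M)$. Hence there is a non-zero $P\in V_\mu$.

Let $z$ be the value of $P$ at the Hasse derivatives of $y_1(n-\ell)$ and $y_j(n-\ell-s)$. It is non-zero by Proposition~\ref{P:independence}(iii). Let $w$ be a common zero of $y_1(n)$ and $y_j(n-s)$. After discarding a small divisor, we may assume that $\Delta_w=0$ and that the coefficients of $P$ are integral at $w$. The pair $(y_1(n-\ell),y_j(n-\ell-s))$ is congruent at $w$ to some $(\alpha,\beta)\in Z_\ell^2$. So $z^{[i]}$, which is the value of $P^{[i]}$, vanishes at $w$ for all $i<\mu$. By Lemma~\ref{L:Hasse}, $\ord_wz\geq\mu$.

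The polynomial $P$ has total degree at most $2e+M$. By \eqref{E:height}, the common zeros have total degree at most
\[
\frac{h(z)}{\mu}+O(H)\leq\frac{2e+M}{\mu d^\ell}\,B+O(H)\leq\eta B.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:transposition}}
Put $\eta=1/(8d)$ and take $L$ large. By Lemma~\ref{L:critical}(iii), the divisor of zeros of $y_1(n)$ has degree $B-o(B)$. By Lemma~\ref{L:simple}, its support has degree at least $(1-\eta)B-o(B)$. From this support we remove the following places.
\begin{itemize}
\item The zeros of $\xi_1(n)$, and those of $y_j(n)$ and $y_j(n-1)$ for $j\neq1$. By Lemmas~\ref{L:simple} and \ref{L:gcd}, this removes degree at most $(2m-1)\eta B$.
\item The zeros of $y_j(i)$ for all $j$ and $1\leq i\leq n-2$. This removes degree at most $(d-1)\sum_{i=1}^{n-2}d^iH\leq B/2$.
\item The places of $\Delta$, and the zeros of $a_d$ and $f_2(c_1)^p$. This removes degree $O(H)$.
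\end{itemize}
Since $2m\eta<1/4$, some place $w$ remains. The element $y_1(n-1)$ does not vanish at $w$, for otherwise $a_d=f(0)\equiv y_1(n)\equiv0$. So $y_1(n)$ is the only one of the $y_j(i)$ with $1\leq i\leq n$ that vanishes at $w$.

We now work modulo a place above $w$. If $\gamma$ is a multiple root of $f^n$, then $f^i(\gamma)\equiv c_j$ for some $j$ and some $0\leq i<n$. Any such congruence gives $y_j(n-i)\equiv0$, so $i=0$ and $j=1$. Thus the only multiple root is the residue $\gamma\in\FF_w$ of $c_1$, and its images $f^i(\gamma)$ with $0<i<n$ are not critical. As $f_2(c_1)\not\equiv0$, it is a double root.

View $\gamma$ as a constant in $L_w$. The element $f^n(\gamma)$ vanishes at $w$, and its first Hasse derivative is congruent to $\xi_1(n)\not\equiv0$. So $\ord_wf^n(\gamma)=1$ by Lemma~\ref{L:Hasse}. By Hensel's lemma, $f^n$ is the product over $L_w$ of a quadratic Eisenstein polynomial in $x-\gamma$ and a polynomial with separable reduction. Since $f^n$ is separable, the inertia group at $w$ exchanges the two roots of the first factor and fixes all the other roots. Inertia acts trivially on $\FFbar_q$, so this transposition lies in $G_n^\geom(f)$. \qed

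\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Call $f$ \defi{exceptional} if one of its iterates is inseparable, or if $\rho_f(G_{K\FFbar_q})\neq\Aut(T)$. Suppose that the theorem is false. Then the proportion of exceptional polynomials in $\calP(H)$ exceeds a positive constant for infinitely many $H$.

Proposition~\ref{P:fixed level}, Proposition~\ref{P:doubly} (if $d\geq3$), and Lemma~\ref{L:size} with rational $\delta$ give countably many conditions. Each holds for a proportion of $\calP(H)$ that tends to $1$. List these conditions. For every $\iota$, choose $H_\iota\geq\iota$ and an exceptional $f_\iota\in\calP(H_\iota)$ that satisfies the first $\iota$ of them. This sequence is generic. Fix a non-principal ultrafilter, and adopt the conventions of \S\ref{S:generic}.

By Lemma~\ref{L:critical}(iii), all iterates of $f$ are separable. The group $\rho_f(G_{K\FFbar_q})$ is closed, so there is a least $n$ with $G_n^\geom(f)\neq\Aut(T_n)$. The conditions from Proposition~\ref{P:fixed level} show that $n$ tends to infinity. By Proposition~\ref{P:transposition}, $G_n^\geom(f)$ contains a transposition.

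By the minimality of $n$, the group $G_n^\geom(f)$ maps onto $\Aut(T_{n-1})$. In particular, $f^{n-1}$ is irreducible. The stabilizer in $G_n(f)$ of a root $\alpha$ of $f^{n-1}$ acts on the children of $\alpha$ through the Galois group of $f-\alpha$ over $K(\alpha)$. This action is transitive on unordered pairs, trivially if $d=2$ and by Proposition~\ref{P:doubly} if $d\geq3$. Lemma~\ref{L:group} now gives $G_n^\geom(f)=\Aut(T_n)$. This contradiction proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{C:orbits}]
Let $f$ be non-exceptional. Its iterates are irreducible over $K\FFbar_q$ because $\Aut(T)$ is transitive on each level. Fix $n$. With finitely many exceptions, a prime that divides a non-zero $f^i(b)$ does so for some $i\geq n$, and then $f^n$ has a root modulo this prime. By the Chebotarev density theorem, the upper Dirichlet density of such primes is at most the proportion of elements of $\Aut(T_n)$ that fix a vertex of level $n$. This proportion tends to $0$ as $n\to\infty$ \cite[\S4]{Odo85}.
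\end{proof}

\appendix
\section{Group theory}\label{S:group}

The kernel of $\Aut(T_n)\to\Aut(T_{n-1})$ is a product of copies of $S_d$, one for each vertex of level $n-1$, and this extension is split.

\begin{lemma}\label{L:cyclic}
Every cyclic quotient of $\Aut(T_n)$ has order at most $2$.
\end{lemma}
\begin{proof}
By induction on $n$, the group is generated by involutions.
\end{proof}

\begin{lemma}\label{L:group}
Let $n\geq2$, let $G$ be a subgroup of $\Aut(T_n)$, and let $G'$ be a normal subgroup of $G$. Assume that:
\begin{itemize}
\item $G'$ maps onto $\Aut(T_{n-1})$;
\item some element of $G'$ acts on level $n$ as a transposition;
\item the stabilizer in $G$ of a vertex of level $n-1$ is transitive on the unordered pairs of its children.
\end{itemize}
Then $G'=\Aut(T_n)$.
\end{lemma}
\begin{proof}
An automorphism that moves a vertex of level $n-1$ moves at least $2d$ vertices of level $n$. So the given transposition exchanges two vertices with the same parent. The first and third assumptions show that $G$ is transitive on all such pairs. Since $G'$ is normal in $G$, it contains all the corresponding transpositions. These generate the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$, and the first assumption finishes the proof.
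\end{proof}

\end{document}
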